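\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ssql}{\operatorname{ssql}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\flux}{\operatorname{flux}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\bfseries An asymptotic Frobenius formula for words in random
orthogonal, symplectic and unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
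Let $w$ be a word in independent Haar-distributed orthogonal, symplectic or
unitary matrices, and assume that $w$ is not a proper power. For every stable
irreducible character $\xi$ we determine the limit of
$\dim\xi\cdot\bE[\xi(w)]$ as a sum over surfaces. The proof rests on a form of
Weingarten calculus in which the leading terms do not cancel. We deduce that
the optimal decay rate of stable characters is $1/\dim\xi$ if and only if the
stable square length of $w$ is $1$. This settles the extremal case of a
conjecture of Puder and Shomroni, and proves the conjecture for every word
whose one-relator group is not hyperbolic.
\end{abstract}

\section{Introduction and main results}

Weingarten calculus writes every moment of the matrix elements of a
Haar-distributed matrix as a finite sum over matchings \cite{C,CS}. Matsumoto
\cite{Mat} showed that the orthogonal Weingarten function, taken at $N+1$, does
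the same for the circular orthogonal ensemble. These sums have signs. When the
integrand is a character, their largest terms often cancel, and it is a
separate problem to find what remains.

The basic instance of this problem concerns words. Let $w\ne1$ be an element of
the free group $F$ on $x_1,\dots,x_r$, let $U_1,\dots,U_r$ be independent
Haar-distributed elements of a compact group, and put
$$
\bE_w[\xi]=\bE[\xi(w(U_1,\dots,U_r))]
$$
for an irreducible character $\xi$. The \emph{stable} irreducible characters are
the characters $o_\lambda$ of $O(N)$, $sp_\lambda$ of $Sp(N)\subset U(2N)$ and
$s_{\lambda,\mu}$ of $U(N)$, where the partitions are fixed and $N\to\infty$.
Their dimensions have order $N^d$, where the \emph{degree} $d$ is $|\lambda|$ or
$|\lambda|+|\mu|$. The following results are closest to ours.
\begin{itemize}
\item Commutators: Frobenius' formula states that
$\bE_{[x_1,x_2]}[\xi]=1/\dim\xi$.
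\item Surface expansions: Magee and Puder \cite{MP1,MP2} expanded moments of
traces of words as signed sums over surfaces. For the polynomial characters
$s_{\lambda,\emptyset}$ they proved that the optimal decay exponent is twice the
stable commutator length of $w$.
\item Low degree: Brodsky \cite{Bro} obtained estimates for $U(N)$ in terms of the
primitivity rank of $w$, in particular for the trace and the adjoint character.
\item General degree: if $w$ is not a proper power, Magee and de la Salle
\cite{MdS} proved $\bE_w[s_{\lambda,\mu}]=O(N^{-d/6})$, a main ingredient of
their strong convergence theorem. Ta Shma improved this to $O(N^{-d})$; see
\cite{TS} and \cite[\S1.3]{PS}.
\item The conjectural answer: Puder and Shomroni \cite[\S1.3]{PS} conjectured
that, for each of the three families of groups, the optimal exponent is the
stable square length of $w$, an invariant due to Wilton \cite{Wi}.
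\end{itemize}
For characters that are not polynomial, the results in general degree are upper
bounds. Our purpose is to compute the coefficient of $N^{-d}$ for all words
that are not proper powers and all stable characters, and to decide when it
vanishes.

Throughout, $w=y_1\cdots y_n$ is cyclically reduced and is not a proper power.
Let $\Omega$ be the graph with one vertex and directed edges $x_1,\dots,x_r$.
Let $C$ be a circle with $n$ edges, mapped to $\Omega$ so that it reads $w$.
An \emph{essential surface} $S=(\Gamma,P)$ consists of a nonempty finite
covering $P\to C$, a graph $\Gamma$ immersed in $\Omega$, and a surjective graph
map $P\to\Gamma$ over $\Omega$, subject to two conditions.
\begin{itemize}
\item[(E1)] Distinct vertices of $P$ above the same vertex of $C$ have distinct
images in $\Gamma$.
\item[(E2)] The map $P\to\Gamma$ extends to a homotopy equivalence
$\Sigma\to\Gamma$, where $\Sigma$ is a compact surface with boundary $P$.
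\end{itemize}
The surface need not be connected or orientable. Write $\deg S$ for the degree
of $P\to C$, $\type S$ for the partition formed by the degrees of the circles of
$P$, and $e(S)$ for the Euler characteristic of $\Gamma$. Isomorphisms are taken
over $C$ and $\Omega$. An \emph{orientation} of $S$ is a choice of signs on the
circles of $P$ whose signed sum vanishes in $H_1(\Gamma;\bZ)$. It splits
$\type S$ into two partitions $\type^+S$ and $\type^-S$. We call $S$
\emph{flat} if $e(S)=-\deg S$.

\begin{thm}\label{thm:main}
Let $\lambda$ be a partition of $d\ge1$, with conjugate $\lambda'$, and let
$\chi^\lambda$ be the corresponding character of the symmetric group. As
$N\to\infty$,
\begin{align*}
\bE_w[o_\lambda]&=N^{-d}\sum_S\frac{\chi^\lambda(\type S)}{|\Aut S|}+O(N^{-d-1}),\\
\bE_w[sp_\lambda]&=(2N)^{-d}\sum_S\frac{\chi^{\lambda'}(\type S)}{|\Aut S|}+O(N^{-d-1}),
\end{align*}
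where $S$ runs over the isomorphism classes of flat essential surfaces of
degree $d$. If instead $|\lambda|+|\mu|=d$, then
$$
\bE_w[s_{\lambda,\mu}]=N^{-d}\sum_S
\frac{\chi^\lambda(\type^+S)\,\chi^\mu(\type^-S)}{|\Aut S|}+O(N^{-d-1}),
$$
where $S$ runs over the classes of oriented flat essential surfaces with
$|\type^+S|=|\lambda|$ and $|\type^-S|=|\mu|$, and automorphisms preserve the
orientation.
\end{thm}

\begin{example}
For $w=[x_1,x_2]$ the essential surfaces are the finite coverings of the torus
with one hole. The first sum is
$\frac1{d!}\sum_{a,b\in S_d}\chi^\lambda([a,b])=d!/\chi^\lambda(\mathrm{id})$.
Since $\dim o_\lambda\sim\chi^\lambda(\mathrm{id})N^d/d!$, this agrees with
Frobenius' formula.
\end{example}

The \emph{stable square length} is
$$
\ssql(w)=\inf_S\frac{-e(S)}{\deg S},
$$
the infimum being over all essential surfaces. (It is $1$ minus the maximal
surface curvature \cite{Wi} of the presentation complex.) Fix one of the
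families $O(N)$, $Sp(N)$, $U(N)$. For a stable irreducible character $\xi$ of
degree $d\ge1$, the expectation $\bE_w[\xi]$ is a rational function of $N$ for
large $N$. Write its order as $N^{-d\beta(w,\xi)}$, with $\beta(w,\xi)=\infty$ if
it vanishes, and put $\beta(w)=\inf_\xi\beta(w,\xi)$. The conjecture of Puder and
Shomroni says that $\beta(w)=\ssql(w)$ and that the infimum is attained.

\begin{thm}\label{thm:gap}
For each of the three families, exactly one of the following holds.
\begin{enumerate}
\item $\ssql(w)=\beta(w)=1$, and $\dim\xi\cdot\bE_w[\xi]$ has a positive limit
for some nontrivial stable irreducible character $\xi$.
\item $\ssql(w)>1$ and $\beta(w)>1$. That is, there is $\varepsilon>0$ such that
$\bE_w[\xi]=O((\dim\xi)^{-1-\varepsilon})$ for every nontrivial stable
irreducible character $\xi$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:hyp}
If the group $G=F/\langle\!\langle w\rangle\!\rangle$ is not hyperbolic, then the
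first alternative holds. In particular, the conjecture of Puder and Shomroni is
true for $w$, and for large $N$ the word $w$ does not induce the Haar measure on
$O(N)$, $Sp(N)$ or $U(N)$.
\end{thm}

The last assertion bears on the open question, recalled in \cite[\S1.3]{PS},
whether only primitive words induce the Haar measure on these groups.

Several of our tools are borrowed. The use of traceless tensors to exclude
matchings is due to Magee \cite{Mag}; see also \cite{MdS}. Bounding Euler
characteristics by means of an order goes back to Duncan and Howie \cite{DH},
Helfer and Wise \cite{HW}, and Louder and Wilton \cite{LW}; for character
expectations see \cite{TS}. Encoding surfaces by a linear program follows
Calegari \cite{Cal} and Wilton \cite{Wi}. The new step is to use the order to
change the basis of invariant tensors, in the manner of a fusion basis. In this
basis the inverse Gram matrix, which replaces the Weingarten function, is
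diagonal to the precision that we need. Each surviving term has coefficient
$+1$, and these terms correspond bijectively to flat essential surfaces.

Section \ref{sec:pre} introduces ordered matchings. Section \ref{sec:Wg} proves
the integration formula. Theorems \ref{thm:main}, \ref{thm:gap} and \ref{thm:hyp}
are proved in Sections \ref{sec:main}, \ref{sec:gap} and \ref{sec:hyp}.
Section \ref{sec:ex} contains two examples.

\begin{remark}\label{rem:k}
The proofs involve an integer $k\ge1$, chosen in Section \ref{subsec:heights}.
The value $k=1$ is always available. When a larger $k$ is available, we obtain
the coefficient of $N^{-kd}$ as well, and we show that $\ssql(w)$ and $\beta(w)$
either both equal $k$ or both exceed $k$. We do not prove the full conjecture:
when both exceed every available $k$, their equality remains open.
\end{remark}

\section{Traceless tensors and ordered matchings}\label{sec:pre}

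Suppose that some generator occurs exactly once in $w$. Then $w$ is primitive,
$G$ is free, and all the expectations above vanish. There is no essential
surface either: by (E1) some edge of $\Gamma$ would be crossed only once, whereas
$P$ is a boundary modulo $2$ by (E2). All three theorems hold in this case, and
we exclude it from now on. The integer $N$ is always large, and implied constants
may depend on everything except $N$.

\subsection{Traceless tensors}\label{subsec:traceless}

Let $V=\bR^N$. For $a<b$, let $K_{ab}$ be the operator on $V^{\otimes d}$ that
contracts the factors $a,b$ and replaces them by $\sum_ie_i\otimes e_i$. In a
wire diagram, $K_{ab}$ cuts two parallel wires and reconnects them by a cap and a
cup. The space $T_d$ of traceless tensors is the kernel of $A=\sum_{a<b}K_{ab}$.
Let $q$ be the orthogonal projection onto $T_d$. It commutes with $O(N)$ and
$S_d$, and Weyl's decomposition of $T_d$ gives
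\begin{equation}\label{eq:Weyl}
o_\lambda(U)=\frac1{d!}\sum_{\pi\in S_d}\chi^\lambda(\pi)\tr(\pi qU^{\otimes d}).
\end{equation}
The nonzero eigenvalues of $A$ have the form $jN+c$, where $j,c$ are integers,
$1\le j\le d/2$, and $c$ is bounded in terms of $d$; see \cite{BGH}. As $q$ is
the product of the factors $1-A/\alpha$ over these eigenvalues $\alpha$, we have
\begin{equation}\label{eq:q}
q=1+\sum_{j=1}^Jc_j(N)\,(A/N)^j,\qquad c_j(N)=O(1),
\end{equation}
with $J$ independent of $N$.

The same statements hold for $U(N)$ acting on
$(\bC^N)^{\otimes a}\otimes(\overline{\bC^N})^{\otimes b}$, if only pairs of dual
factors are contracted \cite{Ko,Gon}. In \eqref{eq:Weyl} one then obtains
$s_{\lambda,\mu}$ by averaging against $\chi^\lambda\times\chi^\mu$ over
$S_a\times S_b$.

\subsection{Heights}\label{subsec:heights}

The group $G$ is locally indicable \cite{Br,Ho}, so it has a left-invariant total
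order \cite{BH}, which we fix. Call the vertices $c\in\bZ/n$ of $C$
\emph{corners} and its edges \emph{letters}; the letter $i$ joins the corners
$i-1$ and $i$. The \emph{height} of a corner is
$$
h(c)=(y_1\cdots y_c)^{-1}\in G .
$$
No proper nonempty subword of $w$ is trivial in $G$ \cite{We}, so the $n$ heights
are distinct.

A letter above the edge $x$ of $\Omega$ inherits an \emph{initial} and a
\emph{terminal} end from $x$. The height of its terminal end is $x^{-1}$ times
that of its initial end. Hence the letters above $x$ are totally ordered by the
heights of their initial ends, and the terminal ends give the same order. Call
the highest of them a \emph{top} letter and the lowest a \emph{bottom} letter.

We mark $2k$ letters, $k\ge1$, which are alternately top and bottom letters
around $C$. This is always possible with $k=1$. Put $\eta(c)=1$ if the last
marked letter before the corner $c$ is a top letter, and $\eta(c)=-1$ otherwise.
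Give a letter the value of $\eta$ at the corner which follows it.

\subsection{Matchings and loops}

A \emph{system} consists of finite coverings $P\to P'\to C$, a finite graph
$\Gamma$ with a graph map to $\Omega$, and a graph map $P'\to\Gamma$ over
$\Omega$, such that distinct edges of $P'$ above one letter have distinct images.
The edges of $P'$ are called \emph{slots}, the edges of $P$ \emph{strands}, and
the vertices of $P$ again corners. They inherit heights and values of $\eta$ from
$C$. Thus the slots above an edge of $\Gamma$ are totally ordered. Let $d$ be the
degree of $P\to C$. The \emph{basic system} on $P$ is the one with $P'=C$ and
$\Gamma=\Omega$.

A \emph{matching} is a pairing of the strands in which partners lie above the
same edge of $\Gamma$ and in different slots. For a matching $\sigma$, put
$u_\sigma(s)=1$ if the partner of the strand $s$ is higher than $s$, and
$u_\sigma(s)=0$ otherwise. Let $\dist(\sigma,\tau)$ be the number of strands
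having different partners in $\sigma$ and $\tau$.

Let $\sigma,\tau$ be matchings. For each pair in $\sigma$, join the initial ends
of the two strands by a \emph{wire}. For each pair in $\tau$, join the terminal
ends by a wire. Each wire is \emph{attached} to one end of one edge of $\Gamma$.
Every corner of $P$ lies on two wires, so the wires form \emph{loops}, and
consecutive corners of a loop have different heights.

Give the initial end of a strand $s$ the value $u_\sigma(s)$ and its terminal end
the value $u_\tau(s)$. Reading along $P$, the value may change at a corner or
along a strand. The \emph{flux} of a corner or a strand is $\eta$ times this
increment. The value is $0$ on top letters and $1$ on bottom letters. So the
fluxes between two consecutive marked letters add up to $1$, and
\begin{equation}\label{eq:flux}
\sum_{\text{corners }c}\flux(c)+\sum_{\text{strands }s}\flux(s)=2kd.
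\end{equation}

A corner has flux $0$ exactly when it is a local extremum of the height on its
loop. For a loop $\ell$, let $|\ell|$ be the number of its corners, $M(\ell)$ the
number of local maxima, and $R(\ell)$ the number of corners of flux $-1$. We say
that $\ell$ is \emph{unimodal} if $M(\ell)=1$. We say that it \emph{backtracks} if
it has two wires attached to the same end of the same edge which overlap, meaning
that the lower endpoint of each is strictly below the upper endpoint of the
other. Put $B(\ell)=1$ if $\ell$ is unimodal and backtracks, and $B(\ell)=0$
otherwise. Define
$$
\cost(\ell)=M(\ell)-1+R(\ell)+B(\ell)\ \ge0 .
$$
Then
\begin{equation}\label{eq:weight}
\frac12\sum_{c\in\ell}\bigl(1-\flux(c)\bigr)=M(\ell)+R(\ell)=1-B(\ell)+\cost(\ell).
\end{equation}
There are only $n$ heights, so
\begin{equation}\label{eq:length}
|\ell|\le2nM(\ell),\qquad\text{and}\qquad
|\ell|\le4n\cost(\ell)\quad\text{if }\cost(\ell)>0.
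\end{equation}
Let $\cost(\sigma,\tau)$ be the total cost of the loops of $(\sigma,\tau)$. A loop
of cost $0$ is \emph{taut}. A matching $\sigma$ is \emph{taut} if
$\cost(\sigma,\sigma)=0$.

\section{An integration formula}\label{sec:Wg}

Given a system, attach independent Haar-distributed matrices from $O(N)$ to the
edges of $\Gamma$. For the $j$th circle of $P'$, let $W_j$ be the product of these
matrices and their inverses along the circle. Let $d_j$ be the degree of $P$ over
this circle and $\pi_j\in S_{d_j}$ its monodromy. Put
$$
I=\bE\prod_j\tr\bigl(\pi_j\,q\,W_j^{\otimes d_j}\bigr).
$$

\begin{prop}\label{prop:int}
If the system has $t$ taut matchings, then
\begin{equation}\label{eq:lead}
I=N^{-kd}\bigl(t+O(N^{-1})\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
I=O(N^{-kd-\delta}),\qquad
\delta=\min_{\sigma,\tau}\Bigl(\cost(\sigma,\tau)+\frac{\dist(\sigma,\tau)}{4n}\Bigr).
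\end{equation}
If there is no matching, then $I=0$.
\end{prop}

\subsection{A basis of invariant tensors}

Fix an edge $e$ of $\Gamma$. Take one factor $V$ for each strand above $e$, and
let $H_e$ be the subspace of tensors that are traceless in each slot. Averaging
over the matrix attached to $e$ gives the orthogonal projection $\Pi_e$ onto the
invariants of $H_e$. We regard $\Pi_e$ as a tensor with one index at each end of
each strand. Then $I$ is obtained by contracting all the $\Pi_e$ at the corners
of $P$.

The invariants of a tensor power of $V$ are spanned by pairing tensors. Projection
to $H_e$ kills a pairing which has a pair inside a slot. Hence the dimension of
the space of invariants of $H_e$ is at most the number of matchings of the strands
above $e$. This proves the last assertion of Proposition \ref{prop:int}.

For a matching $\sigma$ of these strands we define an invariant $v_\sigma\in H_e$.
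Arrange the slots vertically in their order, and draw each pair as a wire from its
lower slot to its upper slot. Between every two consecutive slots, insert on the
wires passing there the operator
$$
Q=\sum_{\mathcal M}(-N)^{-|\mathcal M|}\prod_{\{a,b\}\in\mathcal M}K_{ab},
$$
where $\mathcal M$ runs over all sets of disjoint pairs of these wires. Finally
apply $q$ in each slot. If the Gram matrix
$\mathcal G_e=(\langle v_\sigma,v_\tau\rangle)$ is invertible, then the $v_\sigma$
form a basis of the invariants, and
\begin{equation}\label{eq:proj}
\Pi_e=\sum_{\sigma,\tau}\mathcal G_e^{-1}(\sigma,\tau)\,v_\sigma\otimes v_\tau .
\end{equation}

\subsection{Networks}

We shall evaluate two kinds of closed wire diagrams, which we call
\emph{networks}.
\begin{itemize}
\item For matchings $\sigma,\tau$ of the whole system, put the tensors $v_\sigma$
at the initial ends and $v_\tau$ at the terminal ends of all edges, and contract
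at the corners. Denote the result by $\mathcal A(\sigma,\tau)$. Its underlying
loops are the loops of $(\sigma,\tau)$.
\item For matchings $\sigma,\tau$ above one edge, take
$\langle v_\sigma,v_\tau\rangle$. Its loops are the cycles of $\sigma\cup\tau$.
Here the strands play the role of corners, with their order and their flux. The
wires of $\sigma$ and $\tau$ are attached to the initial and the terminal end
respectively. We define $M$, $R$, $B$ and the cost as before, and
\eqref{eq:weight} and \eqref{eq:length} remain valid.
\end{itemize}
In both cases the loops pass through boxes. There is a box $q$ at the corners
(recall that $q^2=q$), and there are boxes $Q$ along the wires. Give a box $Q$ a
height just above that of the slot below it. A loop backtracks exactly when it
passes more than once through some box $Q$.

\begin{lem}\label{lem:network}
The value of a network is $O(N^{\sum_\ell(1-B(\ell))})$. If it has $p$ loops, all
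unimodal and none backtracking, then its value is $N^p(1+O(N^{-1}))$.
\end{lem}

\begin{proof}
Let $p$ be the number of loops. Expand every box into products of operators
$K_{ab}/N$, using \eqref{eq:q} for $q$. In a given term, regard each $K_{ab}$ as a
\emph{chord} between two points of the original loops. The term is a bounded
coefficient times $N^{p'-j}$, where $j$ is the number of chords and $p'$ is the
number of loops after all reconnections. The reconnections can be made in any
order, and each increases the number of loops by at most one.

Call a chord \emph{good} if its ends lie on the same loop and the loop traverses
the box in opposite directions at these ends. Call it \emph{bad} otherwise. Applied
to the original loops, a good chord splits a loop in two. A bad chord either merges
two loops or leaves their number unchanged.

If $a$ loops meet bad chords, then the term is $O(N^{p-a})$. Indeed, first reconnect
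along a spanning forest of the bad chords that join distinct loops. A tree on
$i\ge2$ loops lowers the exponent by $2(i-1)\ge i$. Next use one bad chord on each
of the remaining loops among these $a$; each lowers the exponent by one. The other
chords do not raise it.

Let $\ell$ be unimodal. It consists of an ascending and a descending side, on each
of which the heights of the boxes are strictly monotone. So it passes through a box
at most twice, and its good chords join the two sides at equal heights. These
chords do not cross. Therefore, if $\ell$ meets no bad chord, each good chord on it
adds exactly one loop.

Order the loops with $B(\ell)=1$, and choose for each a box $Q$ through which it
passes twice. The two passages have opposite directions. Consider a term in which
one of these loops meets no bad chord, and take the first such loop. Add or remove
the chord between its two wires in the chosen box. This is allowed, because no
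other chord in that box uses these wires. Adding the chord multiplies the term by
$(-1/N)\cdot N=-1$, and it does not change the bad chords. Thus these terms cancel
in pairs. In every remaining term $a\ge\sum_\ell B(\ell)$, which proves the first
claim.

If a unimodal loop has a good chord in a box $Q$, it backtracks. Suppose that it
has one in a box $q$. One passage is ascending and the other descending, and their
directions through the box are opposite. So the two wires which go down from the
box start at the same end of the same slot, and again the loop backtracks. Under
the hypothesis of the second claim every chord is therefore bad. The term without
chords is $N^p$, and all others are $O(N^{p-1})$.
\end{proof}

\subsection{The inverse Gram matrix}

Let $2m_e$ be the number of strands above $e$. Put
$$
z_e(\sigma)=\sum_{s\text{ above }e}\pm\,\eta(s)\,u_\sigma(s),
$$
where the sign is the exponent in $w$ of the letter of $s$. The total flux of these
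strands is then $z_e(\tau)-z_e(\sigma)$.

\begin{lem}\label{lem:Gram}
The matrix $\mathcal G_e$ is invertible for large $N$, and
$$
\mathcal G_e^{-1}(\sigma,\tau)=N^{-m_e-(z_e(\tau)-z_e(\sigma))/2}
\Bigl(\delta_{\sigma,\tau}+O\bigl(N^{-\max\{1,\ \dist(\sigma,\tau)/4n\}}\bigr)\Bigr).
$$
\end{lem}

\begin{proof}
We first show that a cycle $\ell$ of $\sigma\cup\tau$ with $|\ell|>2$ has positive
cost. We may assume that $\ell$ is unimodal. Let $s$ be its lowest strand, and let
$s',s''$ be the partners of $s$ in $\sigma,\tau$ respectively. They are distinct.
If $s'$ is lower than $s''$, the cycle continues upwards from $s'$ by a wire of
$\tau$. This wire overlaps $\{s,s''\}$, so $\ell$ backtracks. The case in which
$s''$ is lower is symmetric. If $s'$ and $s''$ are in the same slot, the cycle
continues upwards from both. Their fluxes are then nonzero and opposite, so
$R(\ell)\ge1$.

The cycles with $|\ell|>2$ have total length $\dist(\sigma,\tau)$. By
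\eqref{eq:length}, when $\sigma\ne\tau$ their total cost is at least
$\max\{1,\dist(\sigma,\tau)/4n\}$. When $\sigma=\tau$ there are $m_e$ cycles, all
unimodal and none backtracking. Lemma \ref{lem:network} and \eqref{eq:weight} give
$$
N^{-m_e+(z_e(\tau)-z_e(\sigma))/2}\,\mathcal G_e(\sigma,\tau)
=\delta_{\sigma,\tau}+E(\sigma,\tau),
$$
where $E(\sigma,\tau)=O(N^{-\max\{1,\dist(\sigma,\tau)/4n\}})$. The matrix on the
left is conjugate to $N^{-m_e}\mathcal G_e$ by a diagonal matrix. By the triangle
inequality for $\dist$, every fixed positive power of $E$ satisfies the same bound
as $E$. Also $\|E\|=O(N^{-1})$, so a sufficiently late tail of the series
$(1+E)^{-1}=\sum_j(-E)^j$ is negligible. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Put $z=\sum_ez_e$ and $m=\sum_em_e=dn/2$. By \eqref{eq:proj},
$$
I=\sum_{\sigma,\tau}\mathcal A(\sigma,\tau)\prod_e\mathcal G_e^{-1}(\sigma,\tau),
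$$
where in the factor for $e$ the matchings are restricted to $e$. By \eqref{eq:flux}
the total flux of the corners is $2kd-z(\tau)+z(\sigma)$. So
Lemma \ref{lem:network} and \eqref{eq:weight} yield
$$
\mathcal A(\sigma,\tau)=O\bigl(N^{m-kd+(z(\tau)-z(\sigma))/2-\cost(\sigma,\tau)}\bigr),
$$
and $\mathcal A(\sigma,\sigma)=N^{m-kd}(1+O(N^{-1}))$ if $\sigma$ is taut. Now
multiply by the estimates of Lemma \ref{lem:Gram}. The powers of $N$ involving $m$
and $z$ cancel, and we obtain \eqref{eq:bound}. A term with $\sigma\ne\tau$ or with
positive cost is $O(N^{-kd-1})$, which gives \eqref{eq:lead}.
\end{proof}

\begin{remark}\label{rem:unitary}
For $U(N)$, give each circle of $P$ a sign, according as it carries $\bC^N$ or its
dual, and orient it accordingly. Invariant theory now allows only the
\emph{oriented} matchings, in which partners run through their edge in opposite
directions. All wires and loops are then oriented, and in $q$ and $Q$ we use $K_{ab}$
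only for oppositely oriented wires. The chord added in the proof of
Lemma \ref{lem:network} is of this kind. Hence the proofs above apply unchanged, and
Proposition \ref{prop:int} holds with oriented matchings in place of matchings.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Taut matchings give essential surfaces}

Let $\sigma$ be a taut matching of the basic system on $P$. Let $\Gamma_\sigma$ be
the graph obtained from $P$ by identifying partners. Its vertices are the loops of
$(\sigma,\sigma)$. The mapping cylinder of $P\to\Gamma_\sigma$ is a compact surface
with boundary $P$. By \eqref{eq:flux} and \eqref{eq:weight} there are $dn/2-kd$
loops, so its Euler characteristic is $-kd$. The map $\Gamma_\sigma\to\Omega$ need
not be an immersion, but it has the following property.

\begin{lem}\label{lem:disjoint}
Two distinct wires of a taut loop which are attached to the same end of the same
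edge span disjoint closed intervals of heights.
\end{lem}

\begin{proof}
They do not overlap. If their intervals share an endpoint, then the loop has two
corners above the same corner of $C$. Neither is an extremum, since the loop is
unimodal. On the side of the common letter, one has the value $0$ and the other the
value $1$. Their fluxes are therefore nonzero and opposite, which contradicts $R=0$.
\end{proof}

Let $\mathcal T$ be the Cayley tree of $F$. To a coset $f\langle w\rangle$ corresponds
an \emph{axis}, the line through $f$ that reads $\cdots www\cdots$ with the corner $0$
at $f$. Its \emph{position} is the image of $f$ in $G$. An axis having the corner $c$
at the vertex $v$ has position $v\,h(c)$. Hence the axes through a vertex are ordered
by position as the corners are ordered by height. Likewise, the axes through an edge
above $x$ are ordered as the letters above $x$.

Let $\widetilde\Gamma$ be the universal covering of a component of $\Gamma_\sigma$,
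and let $\psi:\widetilde\Gamma\to\mathcal T$ lift the map to $\Omega$. The circles of
$P$ lift to lines in $\widetilde\Gamma$, which we call \emph{faces}. Each face $X$ is
mapped isomorphically onto an axis, whose position we denote by $g(X)$. Each edge of
$\widetilde\Gamma$ lies on two faces, a lower and an upper one.

\begin{prop}\label{prop:inj}
Distinct faces have distinct axes.
\end{prop}

\begin{proof}
Suppose not. Choose distinct faces $X,Y$ with the same axis whose distance in the tree
$\widetilde\Gamma$ is minimal. Let $\gamma$ be a shortest path between them, and put
$g=g(X)=g(Y)$.

We claim that the lower face of every edge of $\gamma$ has position at most $g$.
Otherwise choose an edge $e$ of $\gamma$ whose lower face $Z$ has maximal position;
then $g(Z)>g$. Let $J$ be the maximal segment of $Z$ containing $e$ along which $Z$ is
the lower face. There is no corner of flux $-1$, so $J$ begins at a corner with
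$\eta=1$ and ends at a corner with $\eta=-1$. Hence $J$ contains an edge $e'$ on which
$Z$ reads a bottom letter.

Let $v$ be an interior vertex of $J$. The corner of $Z$ at $v$ is a local minimum of a
unimodal loop, so all other faces at $v$ are higher than $Z$. In particular $v$ is not
an endpoint of $\gamma$. If $v$ lies on $\gamma$, then both edges of $\gamma$ at $v$ lie
on $Z$, by the maximality of $g(Z)$. It follows that $J\subset\gamma$, and so $e'$ is an
edge of $\gamma$.

The axis of $Z$ is the lowest axis through $\psi(e')$. Since $g<g(Z)$, the edge
$\psi(e')$ is not on the axis of $X$. Both ends of the path $\psi(\gamma)$ are on that
axis, and $\mathcal T$ is a tree. Thus $\gamma$ has another edge $e''$ with
$\psi(e'')=\psi(e')$. The lower face $Z'$ of $e''$ has $g(Z')\le g(Z)$, so it has the
same axis as $Z$. Also $Z'\ne Z$, because $\psi$ is injective on $Z$. But $Z$ and $Z'$
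are closer than $X$ and $Y$. This contradiction proves the claim.

By the symmetric argument with top letters, the upper face of every edge of $\gamma$ has
position at least $g$. Say that an edge \emph{spans} $g$ if $g$ lies in the closed
interval between the positions of its faces. Then all edges of $\gamma$, $X$ and $Y$
span $g$. By Lemma \ref{lem:disjoint}, two distinct adjacent edges which span $g$ have
distinct images in $\mathcal T$. Hence $\psi(\gamma)$ is a reduced path, and so it lies
in the axis of $X$. If $\gamma$ has an edge, its first edge is not on $X$ but has the
same image as an adjacent edge of $X$, which is impossible. If $\gamma$ is a point, then
$X$ and $Y$ leave it along edges with the same image. These edges must coincide, but the
two faces of an edge have different positions. This is again a contradiction.
\end{proof}

Let $\overline\Gamma_\sigma$ be the graph immersed in $\Omega$ that is obtained from
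$\Gamma_\sigma$ by Stallings folds \cite{St}. Folding is surjective on the fundamental
group of each component. A deck transformation of $\widetilde\Gamma$ with trivial image
in $F$ preserves $\psi$. By Proposition \ref{prop:inj} it preserves each face, hence
fixes it pointwise, and so it is trivial. Therefore
$\Gamma_\sigma\to\overline\Gamma_\sigma$ is a homotopy equivalence, and (E2) holds.

Suppose that two corners of $P$ above the same corner of $C$ have the same image in
$\overline\Gamma_\sigma$. Their images in $\Gamma_\sigma$ are joined by a path which is
null-homotopic in $\Omega$. So the corners lift to faces with the same axis, at points
with the same image under $\psi$. By Proposition \ref{prop:inj} they coincide. This is
(E1). Thus $(\overline\Gamma_\sigma,P)$ is an essential surface of Euler characteristic
$-kd$.

\subsection{The bijection}

An essential surface $S=(\Gamma,P)$ defines a system with $P'=P$. For this system
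\begin{equation}\label{eq:surface}
I=N^{e(S)}.
\end{equation}
Indeed, $I$ is the expected product of the traces of the boundary circles under a
Haar-random representation of the fundamental groups of the components of $\Sigma$. It
does not depend on the graph used to present these groups. On a ribbon graph spine of
$\Sigma$, each edge is crossed twice. The identity
$\bE[U_{ij}U_{i'j'}]=\delta_{ii'}\delta_{jj'}/N$ then gives a factor $N^{-1}$ for each
edge and $N$ for each vertex.

\begin{prop}\label{prop:bij}
Fix a covering $P\to C$ of degree $d$. The map $\sigma\mapsto\overline\Gamma_\sigma$ is a
bijection from the taut matchings of the basic system to the quotients $\Gamma$ of $P$ for
which $(\Gamma,P)$ is an essential surface of Euler characteristic $-kd$.
\end{prop}

\begin{proof}
Let $\Gamma$ be such a quotient. By \eqref{eq:lead} and \eqref{eq:surface}, its system has
exactly one taut matching $\sigma$. A loop lies above a single vertex of $\Gamma$, and
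$\Gamma$ is immersed in $\Omega$. So backtracking has the same meaning over $\Gamma$ as
over $\Omega$. Hence $\sigma$ is the only taut matching of the basic system whose partners
are identified in $\Gamma$. It remains to show that the induced immersion
$\overline\Gamma_\sigma\to\Gamma$ is an isomorphism.

A component $\Delta$ of $\overline\Gamma_\sigma$ determines a connected covering
$\Sigma_1$, with fundamental group $\pi_1(\Delta)$, of a component $\Sigma_0$ of $\Sigma$.
The circles of $P$ that map to $\Delta$ lift homeomorphically to distinct boundary circles
of $\Sigma_1$. Their sum is zero in $H_1(\Sigma_1;\bZ/2)$, because $\overline\Gamma_\sigma$
satisfies (E2). In a connected surface, a nonempty sum of boundary circles vanishes only if
the surface is compact and the sum is its whole boundary. It follows that
$\Sigma_1\to\Sigma_0$ has degree one and that every boundary circle of $\Sigma_0$ maps to
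$\Delta$. Our immersion is therefore a homotopy equivalence, so it is injective. It is
surjective because $P\to\Gamma$ is.
\end{proof}

\subsection{Passing to characters}

Apply \eqref{eq:lead} to the basic systems that occur in \eqref{eq:Weyl}. The covering
$P_\nu$ of type $\nu$ arises from $d!/|\Aut P_\nu|$ permutations. The group $\Aut P_\nu$
acts on the quotients in Proposition \ref{prop:bij}. The orbits are the isomorphism classes
of essential surfaces, and the stabilizers are their automorphism groups. Hence
\begin{equation}\label{eq:general}
\bE_w[o_\lambda]=N^{-kd}\sum_{\substack{\deg S=d\\ e(S)=-kd}}
\frac{\chi^\lambda(\type S)}{|\Aut S|}+O(N^{-kd-1}).
\end{equation}
A matching is oriented exactly when the signed sum of the circles of $P$ vanishes in
$H_1(\Gamma_\sigma;\bZ)$. So Remark \ref{rem:unitary} gives, in the same way, the formula
for $U(N)$ with oriented surfaces.

For $Sp(N)$ we use the duality of Magee and Puder \cite{MP2}: the rational function giving
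the expected product of $j$ traces of words in $Sp(N)$ is $(-1)^j$ times the one for $O(N)$,
evaluated at $-2N$. As polynomials in the power sums $p=(p_1,p_2,\dots)$, the characters
satisfy $sp_\lambda(p)=(-1)^do_{\lambda'}(-p)$ \cite{KT}. Therefore
\begin{equation}\label{eq:dual}
\bE_w[sp_\lambda]=(-1)^d\,\bE_w[o_{\lambda'}]\big|_{N\mapsto-2N}.
\end{equation}
The case $k=1$ of these formulas is Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

We prove the theorem with $k$ in place of $1$, as stated in Remark \ref{rem:k}.
Equations \eqref{eq:lead} and \eqref{eq:surface} give $\ssql(w)\ge k$, and the previous
section gives $\beta(w)\ge k$.

Suppose first that some basic system has a taut matching, of degree $d\ge1$. Then
$\ssql(w)=k$ by Proposition \ref{prop:bij}. For $\lambda=(d)$, the sum in
\eqref{eq:general} is nonempty and all its terms are positive. Thus
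$\beta(w,o_{(d)})=k$, and $\beta(w,sp_{(1^d)})=k$ by \eqref{eq:dual}. Tautness passes to
finite coverings of the surface, since the loops lift unchanged. So the orientation double
covering gives an oriented taut matching, and $\beta(w,s_{(a),(b)})=k$ for suitable $a,b$.
This is the first alternative.

Now suppose that no basic system has a taut matching. The \emph{shape} of a loop records, in
cyclic order, the corners of $C$ below it and, for each wire, its pair of letters and the end
of the edge of $\Omega$ below it. The cost of a loop over $\Omega$ depends only on its shape.
By \eqref{eq:length} there are finitely many taut shapes. In the real vector space with basis
the pairs of letters, let $\partial\ell$ be the sum of the pairs of the initial wires of $\ell$
minus the sum of the pairs of its terminal wires.

\begin{lem}\label{lem:LP}
If no basic system has a taut matching, there is a constant $c$, depending only on $w$ and the
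choices in Section \ref{subsec:heights}, such that every finite family $\mathcal L$ of taut
shapes, with repetitions allowed, satisfies
$$
|\mathcal L|\le c\,\Bigl\|\sum_{\ell\in\mathcal L}\partial\ell\Bigr\|_1 .
$$
\end{lem}

\begin{proof}
Suppose that $0$ is in the convex hull of the vectors $\partial\ell$ of the taut shapes. These
vectors are integral, so some nonempty finite family has sum $0$. Match the initial wires of
this family bijectively with its terminal wires, preserving pairs of letters. For two matched
wires with the pair $\{i,j\}$, join their corresponding endpoints by a strand above $i$ and a
strand above $j$. Each corner receives the two strands which should be adjacent to it. We obtain
a covering of $C$ with a matching whose loops are the given ones, contrary to the hypothesis.

Hence $0$ is not in the convex hull. There is then a linear form which is at least $1$ on every
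taut shape, and the inequality follows.
\end{proof}

Consider any system with $\Gamma$ immersed in $\Omega$, and two matchings $\sigma,\tau$. The sum
of $\partial\ell$ over all loops of $(\sigma,\tau)$ has norm at most $\dist(\sigma,\tau)$. By
\eqref{eq:length}, the loops that are not taut have total length at most $4n\cost(\sigma,\tau)$,
and each taut loop has length at most $2n$. Counting all corners and using Lemma \ref{lem:LP},
$$
dn\le4n\cost(\sigma,\tau)+2nc\bigl(\dist(\sigma,\tau)+4n\cost(\sigma,\tau)\bigr).
$$
So the number $\delta$ in \eqref{eq:bound} is at least $\varepsilon d$, where $\varepsilon>0$ does
not depend on the system. For the basic systems this gives $\beta(w)\ge k+\varepsilon$ in all three
families, by \eqref{eq:Weyl}, Remark \ref{rem:unitary} and \eqref{eq:dual}. For the system of an
essential surface it gives $-e(S)\ge(k+\varepsilon)\deg S$, by \eqref{eq:surface}. This is the second
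alternative. \qed

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

Take $k=1$ and suppose that the second alternative holds, so that Lemma \ref{lem:LP} applies. We show
that $G$ satisfies a linear isoperimetric inequality, and hence is hyperbolic. In this section the
implied constants depend only on $w$ and the choices in Section \ref{subsec:heights}.

Take a word of length $b\ge1$ which is trivial in $G$, and a van Kampen diagram for it with the least
number $d$ of cells. Regard the diagram as a sphere with one outer cell. An edge with inner cells on
both sides pairs two letters above one generator. Define its \emph{size} as the difference of their
ranks in the order. Among the diagrams with $d$ cells, choose one of least total size. By minimality
of $d$ no two cells cancel, so paired letters are distinct. Each vertex not on the outer cell gives a
loop over $\Omega$.

No such loop $\ell$ has $B(\ell)=1$. Otherwise cut along the two edges that give the overlapping wires,
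and reglue the two lower sides together and the two upper sides together. This is the usual diamond
move, and it splits the vertex in two. The result is either a sphere with the same cells and smaller
total size, or two spheres, one of which gives a diagram with fewer cells. Both are impossible.

Define the values $u$ on paired sides as before. On a side of an inner cell adjacent to the outer cell,
put $u=1$ for a marked bottom letter and $u=0$ otherwise. Give each corner of an inner cell the weight
$(1-\flux)/2\ge0$. As in \eqref{eq:flux}, the total weight is $dn/2-d$. By \eqref{eq:weight}, an interior
vertex with loop $\ell$ has weight $1+\cost(\ell)$. The diagram has $(dn+b)/2$ edges and at most $b$
boundary vertices. By Euler's formula it has at least $dn/2-d-b/2$ interior vertices. Hence
$$
\sum_\ell\cost(\ell)+(\text{total weight at boundary vertices})\le b/2 .
$$

By \eqref{eq:length}, the loops that are not taut contain $O(b)$ corners. The inner corners at boundary
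vertices form at most $b$ chains joined by wires. Among any $n$ consecutive corners in the interior of a
chain there is a local extremum, which has weight $1/2$. So the chains also contain $O(b)$ corners.

Each edge with inner cells on both sides gives one initial and one terminal wire with the same pair of
letters. Therefore the sum of $\partial\ell$ over the taut loops has norm $O(b)$. By Lemma \ref{lem:LP}
there are $O(b)$ taut loops, and thus $d=O(b)$, as required.

The last assertion of the theorem follows because a nontrivial irreducible character has mean zero under
the Haar measure. \qed

\section{Examples}\label{sec:ex}

We take $k=1$ and write $x,y$ for the generators. By \eqref{eq:flux} and \eqref{eq:weight}, a matching
of degree $d$ is taut exactly when $\Gamma_\sigma$ has Euler characteristic $-d$ and no loop backtracks.

\begin{example}(Degree 1.)
Let $w=x^3yxy$. The group $G$ is the Klein bottle group. It has a left order, refining the homomorphism
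$x\mapsto1$, $y\mapsto-2$, for which
$$
h(3)<h(2)<h(5)<h(1)<h(4)<h(0).
$$
The letters $4$ and $6$ must be partners, and there are three ways to match the letters $1,2,3,5$.
\begin{itemize}
\item The matching $\{2,3\},\{1,5\}$ has the loops $(0,4)$ and $(1,2,3,5)$. It is taut.
\item The matching $\{1,2\},\{3,5\}$ has the loops $(3,5)$ and $(0,1,2,4)$. The second backtracks, since
its wires $\{0,1\}$ and $\{2,4\}$ overlap at the initial end of $x$.
\item The matching $\{1,3\},\{2,5\}$ has only one loop.
\end{itemize}
Thus $\bE_w[\tr]=N^{-1}+O(N^{-2})$. In the usual Weingarten sum the first two matchings each contribute
$N^{-1}$ at leading order, and an off-diagonal term contributes $-N^{-1}$. The exact value is $1/N$,
because $w=x^2(xy)^2$.
\end{example}

\begin{example}(Degree 2.)
Let $w=yxy^{-1}x^{-2}$. Each generator occurs at most three times. By Lemma \ref{lem:disjoint}, a taut
loop therefore uses each end of each edge at most once. The possible loops are $(1,2,4)$, $(0,3,4)$ and
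$(0,1,2,3)$, and the condition $\sum\partial\ell=0$ forces them to occur equally often. One copy of each
can be glued in two ways. Both results have Euler characteristic $-2$, type $(2)$ and no nontrivial
automorphism. Theorem \ref{thm:main} gives
$$
\bE_w[o_{(2)}]=2N^{-2}+O(N^{-3}),\qquad \bE_w[o_{(1,1)}]=-2N^{-2}+O(N^{-3}).
$$
\end{example}

\end{document}
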